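# A half-page proof that horseshoes are Bohr chaotic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Fan, Ryzhikov and Shen proved that every topological dynamical system with a one-sided or two-sided horseshoe is Bohr chaotic. We prove this in half a page, for both cases at once, using only compactness and Urysohn's lemma. A second argument of similar length gives the extension to semi-horseshoes due to Hou, Lin and Tian. From it we also recover the theorem on toral affine maps, including its Hausdorff dimension statement.

## 1. The theorem and its known proofs

A *system* $(X,T)$ is a continuous self-map $T$ of a compact metric space $X$. It need not be injective or surjective. Write $\mathbb N=\{0,1,2,\dots\}$. A *weight* is a bounded complex sequence $w=(w_k)_{k\ge0}$ with
$$\|w\|:=\limsup_{n\to\infty}\frac1n\sum_{k<n}|w_k|>0 .$$
The system is *Bohr chaotic* if for every weight $w$ there are $f\in C(X)$ and $x\in X$ with
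$$\limsup_{n\to\infty}\frac1n\Big|\sum_{k<n}w_kf(T^kx)\Big|>0. \tag{1}$$

Let $I=\mathbb N$ or $\mathbb Z$, and let $\sigma$ be the shift on $\{0,1\}^I$, given by $(\sigma z)_i=z_{i+1}$. A *horseshoe* consists of an integer $N\ge1$, a compact set $\Lambda\subset X$ with $T^N\Lambda\subset\Lambda$, and a homeomorphism $\pi:\Lambda\to\{0,1\}^I$ with $\pi T^N=\sigma\pi$. If $\pi$ is only a continuous surjection, we have a *semi-horseshoe*.

The main theorem of [FFRS] is the following.

**Theorem A** ([FFRS, Theorem 1.1]). *Every system with a horseshoe is Bohr chaotic.*

The difficulty is that a horseshoe prescribes the orbit only at multiples of $N$. The sets $T\Lambda,\dots,T^{N-1}\Lambda$ may meet $\Lambda$, so the other terms in (1) might cancel the prescribed ones.

### Previous proofs

- **Fan, Fan, Ryzhikov and Shen [FFRS]** construct a horseshoe that is disjoint from its intermediate images. They use two theorems on the non-existence of roots, measures of maximal entropy, a construction of horseshoes inside cylinders, and two inductions based on the prime factors of $N$.
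- **Tal [T, Theorem 4.2.3]** treats, more generally, subsystems of $T^N$ with specification. He obtains markers from an ergodic measure of positive entropy and a theorem on return times to Bowen balls.
- **Hou, Lin and Tian [HLT, Theorem A]** treat semi-horseshoes, answering Question 1 of [FFRS]. They quote the first-return criterion and the cylinder construction of [FFRS]. They build a semi-horseshoe of higher order with some disjoint levels, and then remove the remaining overlaps iteratively.
- **Kawaguchi [K, Appendix A]** gives a direct proof when $T$ is a homeomorphism and the horseshoe is two-sided. He finds two homoclinic points on different $T$-orbits, transfers shadowing from $T^N$ to suitable pseudo-orbits of $T$, and shadows concatenations of the two homoclinic loops.

### What is new

The theorems below are known, and the contribution is their proofs.

Section 2 proves Theorem A in full, with no auxiliary lemmas. It uses no measures, entropy, root theorems, induction, shadowing or invertibility. The key observation is that, if the unwanted overlaps persisted among arbitrarily sparse sequences, then the sequence with a single $1$ would be periodic. Placing a bump function at a homoclinic point is an idea found in [K]. The final choice of a residue class and of signs goes back to [FFRS].

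Sections 3 and 4 treat semi-horseshoes and toral maps. They are not needed for Theorem A.

## 2. Proof of Theorem A

Identify $\Lambda$ with $\{0,1\}^I$, so that $T^N=\sigma$ on $\Lambda$. For $L\ge1$, let $Z_L\subset\Lambda$ be the set of sequences in which any two $1$'s are at least $L$ places apart. It is compact, and $\sigma Z_L\subset Z_L$. Define the compact sets
$$K_L=\{z\in Z_L:z_0=1\},\qquad F_L=\{z\in Z_L:z_0=0\}\ \cup\bigcup_{0<j<N}T^jZ_L .$$

**Step 1: $K_L\cap F_L=\emptyset$ for some $L$.** Otherwise there is a $j$ with $0<j<N$ such that, for infinitely many $L$, some $z^{(L)}\in Z_L$ has $T^jz^{(L)}\in K_L$. A limit point $z$ of the $z^{(L)}$ contains at most one $1$ and satisfies $T^jz=e$, where $e$ is the sequence whose only $1$ is at position $0$. There are three cases.

- If $z$ contains no $1$, then $T^Nz=z$, so $T^Ne=e$.
- If its $1$ is at position $m\ge1$, then $T^{mN}z=e$, so $T^{mN-j}e=e$.
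- If its $1$ is at position $-m\le0$, then $z=T^{mN}e$, so $T^{mN+j}e=e$.

In each case $e$ is periodic under $T$, hence under $T^N=\sigma$. This is false.

**Step 2: orbits realise indicator functions.** Fix such an $L$ and put $q=NL$. By Urysohn's lemma, choose $f\in C(X)$ equal to $1$ on $K_L$ and to $0$ on $F_L$.

Given $A\subset q\mathbb N$, let $x\in Z_L$ have its $1$'s exactly at the positions $a/N$, $a\in A$. For $k\ge0$ and $0\le j<N$, the point $T^{kN+j}x=T^j\sigma^kx$ lies in $K_L$ if $j=0$ and $x_k=1$, and in $F_L$ otherwise. Hence
$$f(T^nx)=\mathbf 1_A(n)\qquad\text{for all }n\ge0. \tag{2}$$
Such a point exists for every $A\subset\mathbb N$ contained in one residue class modulo $q$: choose $i\ge0$ with $A+i\subset q\mathbb N$, and apply $T^i$ to the point for $A+i$.

**Step 3: choice of $A$.** Given a weight $w$, partition $\mathbb N$ into $4q$ sets according to the residue of $k$ modulo $q$ and a closed quadrant containing $w_k$. One of these sets, $A$, has $\|w\mathbf 1_A\|\ge\|w\|/(4q)$. Numbers $c_k$ in one quadrant satisfy $|\sum c_k|\ge\sum|c_k|/\sqrt2$, by projection onto its bisector. So the point $x$ in (2) satisfies
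$$\limsup_{n\to\infty}\frac1n\Big|\sum_{k<n}w_kf(T^kx)\Big|\ \ge\ \frac{\|w\|}{4\sqrt2\,q}\ >\ 0. \qquad\blacksquare$$

**Remark.** Step 1 also gives the structural result that takes up most of [FFRS] (Theorem 5.1 and Section 6 there): every horseshoe contains one with *disjoint steps*.

Let $H$ consist of the sequences with $z_{3Lk}=1$ and $z_{3Lk+L}$ arbitrary for $k\in I$, and all other entries $0$. Then $H\subset K_L$, and $(H,T^{3q})$ is conjugate to the full shift. For $0<n<3q$ with $n\ne q$, we have $T^nH\subset F_L$. The elements of $T^qH=\sigma^LH$ have a $1$ at position $2L$, and those of $H$ do not. Hence $H\cap T^nH=\emptyset$ for all $0<n<3q$.

## 3. Semi-horseshoes

**Theorem B** ([HLT, Theorem A]). *Every system with a semi-horseshoe is Bohr chaotic.*

As in [HLT], we pass to a higher power and remove overlaps. Here a single forbidden word removes them all at once, and no horseshoe with disjoint steps is constructed. Taking a minimal closed set that maps onto a given space is a classical device. The proof does not use Step 1 of Section 2, so it is also a second proof of Theorem A.

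*Proof.* Forgetting negative coordinates, we may assume that $\pi$ maps onto $\Sigma=\{0,1\}^{\mathbb N}$. Put $M=N^2$ and
$$Y=\{y\in\Sigma:\ y_i=0\text{ unless }N\mid i\}.$$
Consider the compact sets $K\subset\Lambda$ with $T^MK\subset K$ and $\pi K=Y$. One example is $\pi^{-1}Y$. By compactness, the intersection of a chain of such sets is another. By Zorn's lemma we may therefore fix a minimal $K$. The map $\psi(x)=(\pi(x)_{kN})_{k\ge0}$ sends $K$ continuously onto $\Sigma$, and $\psi T^M=\sigma\psi$.

**We have $K\not\subset T^jK$ for $0<j<M$.** Note that $Y\subset\sigma^iY$ forces $N\mid i$, since otherwise every element of $\sigma^iY$ begins with $0$. Suppose $K\subset T^jK$. Iterating gives $K\subset T^{jN}K$, and applying $\pi$ gives $Y\subset\sigma^jY$. So $j=iN$ for some $i$. Applying $\pi$ to $K\subset T^{iN}K$ now gives $N\mid i$. Thus $M\mid j$, a contradiction.

**A forbidden word.** By minimality of $K$, each $\psi(K\cap T^jK)$ with $0<j<M$ is a proper closed $\sigma$-invariant subset of $\Sigma$. It misses a cylinder, so some word $u_j$ occurs in none of its elements. Put $u=u_1\cdots u_{M-1}$ and $L=|u|+1$. The compact sets
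$$K'=\{x\in K: u\text{ occurs within the first }2L\text{ symbols of }\psi(x)\},\qquad F=\bigcup_{0<j<M}T^jK$$
are disjoint. Choose $f\in C(X)$ with $f(x)=\psi(x)_0$ on $K'$ and $f=0$ on $F$.

**Conclusion.** Put $q=LM$. For $A\subset q\mathbb N$, choose $x_A\in K$ with
$$\psi(x_A)=a_0\,u\,a_1\,u\,a_2\,u\cdots,\qquad a_k=\mathbf 1_A(kq).$$
The point $T^nx_A$ lies in $K'$ if $M\mid n$, and in $F$ otherwise. Hence
$$f(T^nx_A)-f(T^nx_\emptyset)=\mathbf 1_A(n)\qquad(n\ge0).$$
Shifting as before gives such a pair of points for every $A$ contained in one residue class modulo $q$. Take $A$ as in Step 3 of Section 2. Then at least one point of the pair satisfies (1). $\blacksquare$

The same choice of $A$ works for a finite sequence. With $\kappa=1/(8\sqrt2\,q)$, it shows that for all $c_0,\dots,c_{\ell-1}\in\mathbb C$ there is a $y\in X$ with
$$\Big|\sum_{n<\ell}c_nf(T^ny)\Big|\ge\kappa\sum_{n<\ell}|c_n|. \tag{3}$$

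## 4. Application: toral affine maps

In [FFRS], toral maps are treated separately by Riesz products. We deduce that result from Section 3. We use two standard inequalities [F, Chapter 7]. For nonempty bounded Borel sets $E,S$ in Euclidean spaces,
$$\dim_HE+\dim_HS\ \le\ \dim_H(E\times S)\ \le\ \dim_HE+\overline{\dim}_BS, \tag{4}$$
where $\dim_H$ is Hausdorff dimension and $\overline{\dim}_B$ is upper box dimension.

**Theorem C** ([FFRS, Theorem 1.2]). *Let $Tx=Bx+b$ be an affine map of $\mathbb T^d$ of positive entropy, that is, let the integer matrix $B$ have an eigenvalue of modulus greater than $1$. There is an $f\in C(\mathbb T^d)$ such that, for every weight $w$, the set $G$ of points satisfying (1) has Hausdorff dimension $d$.*

*Proof.* **Reduction.** Let $p$ be the minimal polynomial of that eigenvalue, and let $d'$ be its degree. Choose a nonzero integer row vector $h$ with $h\,p(B)=0$. Since $p$ is irreducible, the vectors $h,hB,\dots,hB^{d'-1}$ are independent.

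So $x\mapsto(hB^ix)_{0\le i<d'}$ maps $\mathbb T^d$ onto $\mathbb T^{d'}$. It semiconjugates $T$ to an affine map whose linear part is the companion matrix of $p$. It is locally a linear projection, so by (4) preimages of Borel sets of full dimension have full dimension. We may therefore assume that the characteristic polynomial of $B$ is irreducible.

**Tracing.** This step is the usual argument for specification-type properties of toral maps. The matrix $B$ is now diagonalisable over $\mathbb C$. Write $\mathbb R^d=E^u\oplus E^{cs}$, corresponding to the eigenvalues of modulus $>1$ and $\le1$. Choose a norm and $\rho>1$ with $\|B^{-1}|_{E^u}\|\le1/\rho$ and $\|B|_{E^{cs}}\|\le1$.

The closure of the image of $E^u$ in $\mathbb T^d$ is a nontrivial invariant subtorus, so by irreducibility it is $\mathbb T^d$. By compactness, for every $\eta>0$ there is an $R$ such that every point of $\mathbb T^d$ has the form $v+v'$ with $v\in E^u$, $|v|\le R$, $v'\in E^{cs}$, $|v'|\le\eta$. Given $x,y\in\mathbb T^d$ and $m\ge0$, write $y-T^mx$ in this form. Then
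$$\operatorname{dist}\big(T^{m+n}(x+B^{-m}v),\,T^ny\big)\le\eta\qquad(n\ge0). \tag{5}$$

**A semi-horseshoe.** Take two points $P_0\ne P_1$ and $\eta<\operatorname{dist}(P_0,P_1)/4$. Choose $N$ with $R/(\rho^N-1)\le\eta$. Given $\varepsilon\in\{0,1\}^{\mathbb N}$, apply (5) successively at the times $m=kN$, with targets $P_{\varepsilon_k}$. The limit point $x=\sum_kB^{-kN}v_k$ satisfies
$$\operatorname{dist}(T^{kN}x,P_{\varepsilon_k})\le\eta+\frac R{\rho^N-1}\le2\eta\qquad(k\ge0).$$
So the points whose $T^N$-orbits stay in the two disjoint closed $2\eta$-balls form a semi-horseshoe, with $\pi$ the itinerary map. Section 3 gives Bohr chaoticity, together with $f$ and $\kappa$ satisfying (3).

**Dimension.** We find sets $S$ of arbitrarily small box dimension with $G-S=\mathbb T^d$. Choose a new $\eta$ such that $f$ varies by at most $\kappa/2$ over distances at most $3\eta$, and take the corresponding $R$.

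Fix $0<\delta<1$. There are $a>0$ and integers $m_k\to\infty$ such that, with $\ell_k=\lceil\delta m_k\rceil$,
$$\sum_{n<\ell_k}|w_{m_k+n}|\ge a\,m_k .$$
Otherwise, summing over consecutive intervals $[m,m+\lceil\delta m\rceil)$ would give $\|w\|=0$. Passing to a subsequence, assume that $\delta m_1\ge1$, that $m_{k+1}\ge3m_k$, and that $R\sum_{i>k}\rho^{\,m_k+\ell_k-m_i}\le\eta$ for all $k$. Let $y_k$ be the point given by (3) for the coefficients $(w_{m_k+n})_{n<\ell_k}$.

In the closed $R$-ball of $E^u$, choose an $\eta\|B\|^{-\ell_k}$-dense set $V_k$ with at most $C^{\ell_k}$ elements, where $C>1$ is independent of $k$ and $\delta$. Put
$$S=\Big\{\sum_{k\ge1}B^{-m_k}v_k:\ v_k\in V_k\Big\}.$$
If $\rho^{-m_{k+1}}\le r<\rho^{-m_k}$, then $S$ is covered by at most $C^{\ell_1+\dots+\ell_k}\le C^{3\delta m_k}$ balls of radius $O(r)$. Hence $\overline{\dim}_BS\le3\delta\log C/\log\rho$.

Starting from any $x\in\mathbb T^d$, apply (5) successively at the times $m_k$ with targets $y_k$, each time rounding $v$ to $V_k$. This produces $s\in S$ with
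$$\operatorname{dist}\big(T^{m_k+n}(x+s),T^ny_k\big)\le3\eta\qquad(k\ge1,\ 0\le n<\ell_k).$$
Indeed, (5), the rounding and the later corrections each contribute at most $\eta$. Therefore
$$\Big|\sum_{m_k\le n<m_k+\ell_k}w_nf\big(T^n(x+s)\big)\Big|\ge\frac{\kappa a}2\,m_k\qquad\text{for all }k.$$
Since $\ell_k\le m_k$, this forces $x+s\in G$.

Thus $\mathbb T^d=G-S$ is a Lipschitz image of $G\times S$. By (4), $d\le\dim_HG+3\delta\log C/\log\rho$. Let $\delta\to0$. $\blacksquare$
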